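# A hyperbolic renormalization fixed point for Lorenz maps via the Schwarz lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winckler proved with a computer that renormalization of type $(\{0,1\},\{1,0,0\})$, acting on Lorenz maps with a quadratic critical point, has a hyperbolic fixed point. We give a proof that can be checked with a pocket calculator. Existence and hyperbolicity both follow from one inclusion: a holomorphic map on a space of sequences sends a ball strictly inside itself.

## 1. Introduction

Renormalization explains universal behavior in dynamical systems through hyperbolic fixed points of an operator that replaces a map by a rescaled first-return map. For period doubling, hyperbolicity was first proved with a computer by Lanford [3], and later without one by Lyubich [5].

Lorenz maps are the increasing interval maps with one jump that arise from Lorenz flows. Winckler [10] adapted Lanford's method to them and found a hyperbolic fixed point of the simplest type that does not come from unimodal maps. Gaidashev and Winckler [2] then proved existence analytically, for every critical exponent, but not hyperbolicity. Martens and Winckler [7] treated long monotone combinatorics. They also found that renormalization can acquire an extra unstable direction as the type changes [8], see also [11]. One should therefore expect some numerical input in a proof for a given type. We know of no earlier proof of hyperbolicity for the present type that avoids a computer.

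The proof in [10] bounds a Newton operator and its derivative using interval arithmetic for analytic functions. Hyperbolicity requires a further estimate, checked on 50000 rectangles covering the unit circle. We use no such covering, and we never estimate the derivative of the operator. Instead we write the relation between a map and its renormalization as ten scalar equations and two functional equations. On an explicit complex box the scalar equations are almost linear. This gives a holomorphic self-map of a ball of sequences, and the Schwarz lemma does the rest. The proof still involves arithmetic, but all of it is in Section 5.

The general tools are not new. Our coordinates, rescaled diffeomorphisms described by their nonlinearities, follow [6] and [7]. Low-dimensional truncations of the operator appear in [7], [8] and [11]. Testing hyperbolicity on bounded sequences goes back to Mather [9], and the Schwarz lemma was used to obtain contraction of renormalization in [5]. Reducing the computation in a computer assisted proof has a precedent in Lanford's [4], which concerns existence only. The one nonelementary result we quote is the Earle–Hamilton theorem [1].

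Section 2 states the theorem and Section 3 describes the method. Section 4 reduces the theorem to three estimates, which are proved in Section 5.

## 2. Statement of the main result

**Definition 2.1.** A *Lorenz map* on $[-1,r]$ with critical exponent $2$ is a pair of increasing maps $f:[-1,0]\to[-1,r]$ and $g:[0,r]\to[-1,r]$ with
$$f(x)=F_-(x^2),\qquad g(x)=F_+(x^2),\qquad f(0)=r,\qquad g(0)=-1 .$$
The *analytic parts* $F_-$ and $F_+$ are real on the real axis and holomorphic near $[0,1]$ and $[0,r^2]$ respectively. We write $F=(F_-,F_+)$ and regard $F$ as one map with a jump at $0$.

**Definition 2.2.** Let $C\ni0$ be maximal among the proper subintervals whose first-return map is a Lorenz map up to scaling. If this return map is $g\circ f$ to the left of $0$ and $f\circ f\circ g$ to the right, then $F$ is *renormalizable of type* $(\{0,1\},\{1,0,0\})$. Its *renormalization* $\mathcal RF$ has the branches
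$$\hat f(x)=\lambda^{-1}g(f(\lambda x)),\qquad \hat g(x)=\lambda^{-1}f(f(g(\lambda x))),\qquad \lambda=-f(f(-1)). \tag{2.1}$$

**Definition 2.3.** A fixed point of $\mathcal R$ is *hyperbolic* if, in the sup-norm on suitable complex neighborhoods, $\mathcal R$ is differentiable near it and the derivative at it is compact with no spectrum on the unit circle.

**Theorem 2.4** (Main Theorem). *The operator $\mathcal R$ of type $(\{0,1\},\{1,0,0\})$, acting on Lorenz maps with critical exponent $2$, has a hyperbolic fixed point $F_\star$.*

*Remark* 2.5. This is Theorem 2.11 of [10]. We exclude eigenvalues of modulus one for all perturbations that are holomorphic near the two real intervals. Hence the conclusion holds for every choice of neighborhoods and norm for which the derivative at $F_\star$ is compact. As in [10], we do not prove that there are exactly two unstable eigenvalues.

## 3. Outline of the proof

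### 3.1. Method of proof

We use the following form of the Schwarz lemma.

**Proposition 3.1.** *Let $\mathbf B$ be the open unit ball of a complex Banach space, and let $\Phi:\mathbf B\to\mathbf B$ be holomorphic with $\sup\|\Phi\|<1$. Then $\Phi$ has a unique fixed point $b$, and $1$ is not an eigenvalue of $D\Phi(b)$.*

*Proof.* The first claim is the Earle–Hamilton theorem [1]. For small $\epsilon>0$ the map $\Phi+\epsilon(\Phi-b)$ sends $\mathbf B$ into itself and fixes $b$. By Cauchy's estimate, the derivatives $(1+\epsilon)^jD\Phi(b)^j$ of its iterates at $b$ are bounded. □

We will construct a map $\Phi$ whose fixed points are the two-sided orbits of $\mathcal R$ in a box. The unique such orbit must be constant, which gives $F_\star$. An eigenvalue of modulus one would give a bounded orbit of $D\mathcal R(F_\star)$, and hence a vector fixed by $D\Phi$.

### 3.2. Computing with discs

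Throughout, $\Delta=\{z:|z-\frac12|<.55\}$ and $\zeta=z-\frac12$. The expression $c\pm\delta$ stands for a complex number, or a function on $\Delta$, within distance $\delta$ of $c$. Whenever a midpoint is rounded, the rounding error is included in $\delta$. We often use
$$\int_0^1|z-\sigma|\,d\sigma\le\big(|\zeta|^2+\tfrac1{12}\big)^{1/2}<.63\qquad(z\in\Delta). \tag{3.1}$$

## 4. Proof of the main theorem

### 4.1. Changing coordinates

Write the branches as
$$f(x)=r-a\,\varphi(x^2),\qquad g(x)=-1+m\,\psi(x^2/r^2), \tag{4.1}$$
where $\varphi$ and $\psi$ fix $0$ and $1$. Hats denote the corresponding data of a second map. For a function $\chi$ and a segment $J=[z_0,z_1]$, put
$$\chi[J]=\chi(z_1)-\chi(z_0),\qquad Z(\chi)=\frac{\chi-\chi(0)}{\chi(1)-\chi(0)} .$$
Given five more numbers $p,k,s,t,w$, define
$$\begin{aligned}
J_1&=[0,p^2], & J_2&=[0,k^2r^2], & J_3&=[(1-s)^2,1],\\
J_4&=[0,k^2\hat r^2], & J_5&=[(1-t)^2,1], & J_6&=[p^2(1-w)^2,p^2],
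\end{aligned}$$
and the following functions of $z$:
$$\begin{aligned}
\chi_1&=Z(\varphi(k^2r^2z)), & \chi_2&=Z(\psi(k^2\hat r^2z)), & \chi_3&=Z(\varphi(x_2^2)),\\
x_1&=1-s\chi_1, & x_2&=1-t\chi_2, & x_3&=p(1-w\chi_3).
\end{aligned}$$

**Lemma 4.1.** *The relation (2.1) holds if and only if, for suitable $p,k,s,t,w$,*
$$\begin{aligned}
&\text{(E1)}\ \ a\,\varphi[J_1]=r(1+k), &&\text{(E2)}\ \ a\,\varphi[J_2]=rs,\\
&\text{(E3)}\ \ m\,\psi[J_3]=kr\hat a, &&\text{(E4)}\ \ m\,\psi[J_4]=t,\\
&\text{(E5)}\ \ a\,\varphi[J_5]=pw, &&\text{(E6)}\ \ a\,\varphi[J_6]=kr\hat m,\\
&\text{(E7)}\ \ a=r+p, &&\text{(E8)}\ \ m=1+kr\hat r,
\end{aligned}$$
*and*
$$\hat\varphi=Z(\psi(x_1^2)),\qquad \hat\psi=Z(\varphi(x_3^2)). \tag{4.2}$$

*Proof.* Equations (E7), (E1) and (E8) say that $p=-f(-1)$, $\lambda=kr$ and $g(r)=\lambda\hat r$. Equations (E2), (E4) and (E5) define $s,t,w$. With $z=x^2$ we get $f(\lambda x)=rx_1$, so
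$$g(f(\lambda x))=\lambda\hat r-m\,\psi[J_3]\,Z(\psi(x_1^2)).$$
With $z=x^2/\hat r^2$ we get $g(\lambda x)=-x_2$ and $f(-x_2)=-x_3$, so
$$f(f(g(\lambda x)))=-\lambda+a\,\varphi[J_6]\,Z(\varphi(x_3^2)).$$
Comparing with (4.1) for the second map gives (E3), (E6) and (4.2). □

A function fixing $0$ and $1$ is determined by its *nonlinearity* $n_\chi=-\chi''/\chi'$. Put $u=n_\varphi$ and $v=n_\psi$. Let $x$ be an affine function of $\chi$, let $y=x^2$, and let $\eta$ have nonlinearity $n$. By the chain rule, the nonlinearity of $Z(\eta(x^2))$ is
$$n_\chi+\varrho,\qquad\text{where}\quad \varrho=-x'/x+2xx'\,n(y). \tag{4.3}$$
Integrating this over $[0,1]$ shows that (4.2) implies
$$\begin{aligned}
\text{(E9)}\quad&\int_0^1\hat u=\int_{J_2}u-\int_{J_3}v-\log(1-s),\\
\text{(E10)}\quad&\int_0^1\hat v=\int_{J_4}v-\int_{J_5}u-\int_{J_6}u-\log(1-t)-\log(1-w).
\end{aligned}$$

### 4.2. New statement of the main theorem

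We introduce coordinates around an approximate solution. Put $r=.4531\,e^R$, $k=.5303\,e^K$, and so on, with the following centers.

| $r$ | $k$ | $p$ | $a$ | $m$ | $s$ | $t$ | $w$ |
|---|---|---|---|---|---|---|---|
| .4531 | .5303 | .75195 | 1.20505 | 1.10887 | .15886 | .07341 | .21831 |

Write $u=u_0+U+\tilde u$ and $v=v_0+V+\tilde v$, where
$$u_0=.0551+.0485z+.0035z^2,\qquad v_0=.2805+.0475z+.0085z^2 .$$
Here $U,V\in\mathbb C$, and the *tails* $\tilde u,\tilde v$ are holomorphic on $\Delta$ with mean zero on $[0,1]$. We measure a tail by the supremum of its derivative on $\Delta$.

A *state* $\xi$ consists of the ten scalars and the two tails. Its norm is the largest ratio of a coordinate to its radius in the following table. The open unit ball is called $B$.

| $R$ | $K$ | $P$ | $A$ | $M$ | $S$ | $T$ | $W$ | $U$ | $V$ | $\tilde u$ | $\tilde v$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
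| .025 | .028 | .01 | .016 | .0045 | .044 | .046 | .028 | .015 | .021 | .015 | .03 |

By (3.1), every state in $B$ satisfies
$$u=u_0\pm.025,\qquad v=v_0\pm.04,\qquad |u'|\le.071,\qquad |v'|\le.096\qquad\text{on }\Delta. \tag{4.4}$$
In particular, the arguments of $\varphi'$ and $\psi'$ vary by less than $\pi/2$ on $\Delta$. So $\varphi$ and $\psi$ are well defined and injective there.

For $\xi,\hat\xi\in B$, define $\mathcal E(\xi,\hat\xi)\in\mathbb C^{10}$ as follows. Its first eight entries are the logarithms of the left side over the right side in (E1)–(E8). Its last two are the left side minus the right side in (E9) and (E10). Let $\mathcal T(\xi,\hat\xi)$ be the pair of tails of the right-hand sides of (4.2). The conditions of Lemma 4.1 then read
$$\mathcal E(\xi,\hat\xi)=0,\qquad \text{tails of }\hat\xi=\mathcal T(\xi,\hat\xi). \tag{4.5}$$

We compare $\mathcal E=0$ with the following linear system.
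$$\begin{aligned}
\text{(L1)}\quad&A+1.958P+.212U=R+.347K&&\pm.0012\\
\text{(L2)}\quad&A+1.997(K+R)+.464U=R+S&&\pm.0014\\
\text{(L3)}\quad&M+.958S-.377V=K+R+\hat A&&\pm.0022\\
\text{(L4)}\quad&M+1.984(K+\hat R)+.446V=T&&\pm.0028\\
\text{(L5)}\quad&A+.969T-.436U=P+W&&\pm.0013\\
\text{(L6)}\quad&A+1.929P+.885W+.038U=K+R+\hat M&&\pm.0013\\
\text{(L7)}\quad&A=.376R+.624P&&\pm.0002\\
\text{(L8)}\quad&M=.098(K+R+\hat R)&&\pm.0003\\
\text{(L9)}\quad&\hat U=.058U-.292V+.104S+.007(K+R)&&\pm.0049\\
\text{(L10)}\quad&\hat V=.058V-.361U+.033(K+\hat R)+.066T+.265W-.045P&&\pm.0041
\end{aligned}$$
Let $X,\hat X\in\mathbb C^{10}$ be the scalar parts of $\xi,\hat\xi$. Let $\mathcal L(X,\hat X)$ be the vector of left sides minus right sides. Call a vector in $\mathbb C^{10}$ *small* if its entries are bounded in modulus by the ten listed tolerances.

**Theorem 4.2.** *Let $\xi,\hat\xi\in B$.*

(a) *The five maps $k^2r^2z$, $k^2\hat r^2z$, $x_1^2$, $x_2^2$, $x_3^2$ send $\Delta$ into $\{|y-\frac12|\le.54\}$, with derivatives of modulus less than $\frac12$. Moreover $\|\mathcal T(\xi,\hat\xi)\|\le.99$.*

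(b) *The vector $e(\xi,\hat\xi)=\mathcal L(X,\hat X)-\mathcal E(\xi,\hat\xi)$ is small.*

(c) *For every bounded sequence $(e_j)_{j\in\mathbb Z}$ in $\mathbb C^{10}$, the system $\mathcal L(X_j,X_{j+1})=e_j$ has a unique bounded solution. If every $e_j$ is small, then $\sup_j\|X_j\|\le.99$.*

This is proved in Section 5. We first deduce Theorem 2.4 from it.

### 4.3. Existence

Let $\mathbf B$ be the open unit ball in the space of bounded two-sided sequences of states. For $(\xi_j)\in\mathbf B$, define a new sequence $\Phi((\xi_j))$ as follows:

- its scalar parts form the bounded solution of $\mathcal L(X_j,X_{j+1})=e(\xi_j,\xi_{j+1})$;
- its tails at time $j+1$ are $\mathcal T(\xi_j,\xi_{j+1})$.

The map $\Phi$ is holomorphic, and $\|\Phi\|\le.99$ by Theorem 4.2. Its fixed points are exactly the sequences whose consecutive terms satisfy (4.5).

By Proposition 3.1 the fixed point is unique. Since $\Phi$ commutes with the shift and with complex conjugation, the fixed point is a constant real sequence $\xi_j=\xi_\star$. By Lemma 4.1, formula (4.1) gives a solution $F_\star$ of (2.1). It is a Lorenz map, because $\varphi$ and $\psi$ are increasing, $f(-1)=-p>-1$, and $g(r)=\lambda r$ with $0<\lambda<.26$.

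It remains to check Definition 2.2 with $C=[-\lambda,\lambda r]$. The left half of $C$ is mapped onto $[r(1-s),r]$, which lies to the right of $C$. The right half is mapped onto $[-1,-1+t]$ and then onto $[-p,-p(1-w)]$, both to the left of $C$. Hence (2.1) is the rescaled first-return map.

Suppose a larger proper subinterval $C'$ also had a Lorenz return map. Its endpoints would be the first returns of $0^\pm$, so they would lie in $\{-1,-p,-\lambda\}$ and $\{\lambda r,r\}$.

- If the right endpoint is $r$, then $g$ maps some point of $(0,r)$ to the left endpoint of $C'$.
- If the right endpoint is $\lambda r$, then $C'\supset[-p,0]$, and $f$ maps some point of $(-p,0)$ to $\lambda r$.

Either case contradicts monotonicity of the return map, so $C$ is maximal. The inequalities used here are strict, so these arguments also apply to all nearby real maps.

### 4.4. Hyperbolicity

Let $r_\star$ be the value of $r$ at $F_\star$. Consider bounded analytic parts on $\Delta$ and $r_\star^2\Delta$, with $F_+(0)=-1$. We use the variable $z\in\Delta$ on both discs.

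By Theorem 4.2(a), for $F$ near $F_\star$ formula (2.1) defines $\mathcal RF$ on a disc slightly larger than $\Delta$. It uses only values of $F$ on a compact subset of $\Delta$. Hence $\mathcal R$ is analytic near $F_\star$, and its derivative is compact by Montel's theorem. So it suffices to exclude eigenvalues of modulus one.

Suppose $D\mathcal R(F_\star)\dot F=\mu\dot F$ with $|\mu|=1$, where $\dot F$ is only assumed holomorphic near $[0,1]$. Apart from a multiple of the constant $\dot\lambda$, the left side at $z$ involves only the values of $\dot F$ at the images of $z$ under the five maps in (a). These maps send $[0,1]$ into itself and contract distances in $\Delta$ by a factor of at least $2$. Applying the eigenvalue equation repeatedly therefore extends $\dot F$ to $\Delta$, and then to a slightly larger disc.

For small $\epsilon$, both $F_\epsilon=F_\star+\epsilon\dot F$ and $\mathcal RF_\epsilon$ now determine states in $B$. These states depend holomorphically on $\epsilon$ and satisfy (4.5). Their derivatives at $\epsilon=0$ are $\dot\xi$ and $\mu\dot\xi$ for some state $\dot\xi$.

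Thus the bounded sequence $(\mu^j\dot\xi)_{j\in\mathbb Z}$ solves the linearization of (4.5). In other words, it is fixed by $D\Phi$. Proposition 3.1 gives $\dot\xi=0$, and then $\dot F=0$ by (4.1). This proves Theorem 2.4. □

## 5. The estimates

In Sections 5.1–5.3 we assume $\xi,\hat\xi\in B$.

### 5.1. The tails

Suppose $\chi$ fixes $0$ and $1$, and $n_\chi=\nu_0\pm\nu$ on $\Delta$ with $\nu_1=|\nu_0|+\nu\le.1$. Then
$$\log\chi'=-\nu_0\zeta\pm(.63\nu+\nu_1^2/20),\qquad \chi=z\pm.3\nu_1. \tag{5.1}$$
To see this, let $\ell$ be the primitive of $-n_\chi$ with mean zero on $[0,1]$. Then $\log\chi'=\ell-\log\int_0^1e^\ell$, and the first claim follows from (3.1) and $\int_0^1|\ell|^2\le\nu_1^2/12$. The second follows from $|\chi-z|\le\frac12|z(1-z)|\sup|\chi''|$.

The derivative of the nonlinearity (4.3) is
$$n_\chi'+x'^2\big(x^{-2}+G(y)\big)-n_\chi\varrho,\qquad\text{where } G(y)=2n(y)+4y\,n'(y). \tag{5.2}$$
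For $n=u$ and $n=v$, (4.4) and the tail radii give
$$\begin{aligned}
G_u&=.1102+.291y+.035y^2\pm(.05+.06|y|),\\
G_v&=.561+.285y+.085y^2\pm(.08+.12|y|).
\end{aligned}$$

*Proof of Theorem 4.2(a).* Both $k^2r^2$ and $k^2\hat r^2$ equal $.0577\pm.0065$. Multiplication by either maps $\Delta$ into the disc $.029\pm.039$. On that disc $u=.0565\pm.027$ and $v=.282\pm.043$. Hence
$$n_{\chi_1}=\pm.0054,\quad n_{\chi_1}'=\pm.0003,\qquad n_{\chi_2}=.0163\pm.0047,\quad n_{\chi_2}'=\pm.0004.$$
We now apply (5.1) and (5.2) three times.

*The map $Z(\psi(x_1^2))$.* Here $\log\chi_1'=\pm.0035$ and $\chi_1=z\pm.0017$, so
$$x_1=.92057-.15886\zeta\pm.0078,\qquad x_1'^2=.02524(1\pm.1),\qquad y=.8475\pm.185 .$$
It follows that $|x_1'/x_1|\le.202$ and $|1-2y\,v(y)|\le.68$, so $|\varrho|\le.14$.

At $x=.92057$, the function $x^{-2}+.561+.285x^2+.085x^4$ has value $2.0436$ and derivative $-1.774$. Its Taylor remainder on the range of $x_1$ is at most $.051$. Therefore
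$$x_1^{-2}+G_v=2.044+.282\zeta\pm.27,$$
and (5.2) equals
$$.0516+.0071\zeta\pm(.0003+.0131+.0008)=u_0'\pm.0147 .$$

*The map $\chi_3=Z(\varphi(x_2^2))$.* Here $\log\chi_2'=\pm.0133$ and $\chi_2=z\pm.0063$, so
$$x_2=.9633\pm.0445,\qquad x_2'=-.07341(1\pm.062),\qquad y=.928\pm.088 .$$
Then $u(y)=.1031\pm.03$, $\varrho=.0616\pm.0151$ and $x_2^{-2}+G_u=1.488\pm.25$. Consequently
$$n_{\chi_3}=.078\pm.02,\qquad n_{\chi_3}'=.008-.001\pm(.0004+.0026+.0007)=.007\pm.0037 .$$

*The map $Z(\varphi(x_3^2))$.* Here $\log\chi_3'=-.078\zeta\pm.0131$ and $\chi_3=z\pm.0294$, so
$$x_3=.67\pm.109,\qquad x_3'=-.1642(1\pm.1),\qquad y=.4489\pm.158 .$$
Then $u(y)=.078\pm.034$ and $G_u=.248\pm.139$. Put $q=-x_3/x_3'=(1/w-\chi_3)/\chi_3'$. We have
$$q=(4.081-\zeta\pm.16)(1+.078\zeta\pm.0147)=4.081-.682\zeta\pm.262 .$$
At $q=4.081$, the function $q^{-2}-.078/q$ has value $.04093$ and derivative $-.02474$. Its Taylor remainder on the range of $q$ is at most $.005$. Besides $n_{\chi_3}'$, the terms of (5.2) are therefore
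$$\begin{aligned}
q^{-2}-n_{\chi_3}/q&=.0409+.0169\zeta\pm.0174,\\
x_3'^2\,G_u&=.0067\pm.006,\\
-2x_3x_3'\,u(y)\,n_{\chi_3}&=.0013\pm.0018 .
\end{aligned}$$
The total is $.0559+.0169\zeta\pm.0289=v_0'\pm.0291$.

The two tails thus have size at most $.0147$ and $.0291$, so $\|\mathcal T\|\le.99$. The other claims in (a) follow from the displayed bounds on $y$, $x_i$ and $x_i'$. □

### 5.2. Integrals over the six intervals

For $i=3,4$ let $(\eta,n,n_0,N,\theta)=(\psi,v,v_0,V,.03)$. For the other $i$ let $(\eta,n,n_0,N,\theta)=(\varphi,u,u_0,U,.015)$. Let $h_i$ be the complex length of $J_i$, and let $\langle\cdot\rangle_J$ denote the mean over a segment $J$.

Let $\ell_\circ$ be the primitive of $-(n_0+N)$ with mean zero on $[0,1]$. Put
$$\bar n=\int_0^1(n_0+N),\qquad I_i=\int_{J_i}(n_0+N),\qquad L_i=\langle\ell_\circ\rangle_{J_i}+\frac{I_i^2-\bar n^2}{24}.$$
These are explicit polynomials in $N$ and the endpoints of $J_i$.

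The table gives the intervals $J_i^0$ and the rounded values of $I_i$ and $L_i$ at the center of the box. The number $\delta_i$ bounds the average displacement of the two endpoints from their central positions.

| $i$ | $J_i^0$ | $I_i$ | $L_i$ | $\delta_i$ | $b_i$ | $c_i$ |
|---|---|---|---|---|---|---|
| 1 | $[0,.56543]$ | .03912 | .01750 | .0058 | .2 | .046 |
| 2 | $[0,.05773]$ | .00326 | .03404 | .0033 | .031 | .073 |
| 3 | $[.70752,1]$ | .09573 | −.11345 | .0061 | .119 | .049 |
| 4 | $[0,.05773]$ | .01627 | .13683 | .0033 | .031 | .073 |
| 5 | $[.85857,1]$ | .01460 | −.03746 | .0033 | .066 | .06 |
| 6 | $[.34550,.56543]$ | .01714 | .00533 | .0121 | .066 | .048 |

**Lemma 5.1.** *With $\kappa=.0001$ for $\eta=\varphi$ and $\kappa=.0003$ for $\eta=\psi$,*
$$\int_{J_i}n=I_i\pm b_i\theta,\qquad \log\eta[J_i]=\log h_i+L_i\pm(c_i\theta+\kappa).$$

*Proof.* Let $\tilde n$ be the tail of $n$. Let $\tilde\ell$ be the primitive of $-\tilde n$ with mean zero on $[0,1]$. Since $\tilde\ell(0)=\tilde\ell(1)$, for $z\in[0,1]$ we have
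$$\tilde n(z)=\int_0^1(\tilde n(z)-\tilde n(\sigma))\,d\sigma,\qquad \tilde\ell(z)=\int_0^1\Big(\frac{\sigma(1-\sigma)}2-\min(z,\sigma)+z\sigma\Big)\tilde\ell''(\sigma)\,d\sigma .$$
Taking absolute values under the integrals gives
$$|\tilde n(z)|\le\theta\big(\tfrac14+\zeta^2\big),\qquad |\tilde\ell(z)|\le\theta\big(\tfrac1{24}-\tfrac12\zeta^2+\tfrac43|\zeta|^3\big)\le\tfrac{\theta}{12}. \tag{5.3}$$

Average these bounds over $J_i^0$. Moving from $J_i^0$ to $J_i$ changes the mean of $\tilde n$ by at most $\theta\delta_i$, the mean of $\tilde\ell$ by at most $.63\,\theta\delta_i$, and the length by at most $2\delta_i$. This gives
$$\Big|\int_{J_i}\tilde n\Big|\le b_i\theta,\qquad |\langle\tilde\ell\rangle_{J_i}|\le c_i\theta ,$$
and proves the first claim.

For the second, put $\ell=\ell_\circ+\tilde\ell$, so that
$$\eta[J_i]=h_i\,\langle e^\ell\rangle_{J_i}\big/\langle e^\ell\rangle_{[0,1]}.$$
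Let $J$ be $J_i$ or $[0,1]$. Denote its length by $h$ and parametrize it by $\sigma\in[-\frac12,\frac12]$. Write
$$\ell-\langle\ell\rangle_J=-I\sigma+Y(\sigma),\qquad I=\int_Jn .$$
Then $Y$ has mean zero and equal values at the endpoints, and $|Y''|\le\Gamma:=|h|^2\sup|n'|$. As in (5.3), $|Y|\le\Gamma/12$. Two integrations by parts give
$$|\langle\sigma Y\rangle|=\tfrac16\big|\langle\sigma(\sigma^2-\tfrac14)Y''\rangle\big|\le\Gamma/192 .$$
Now expand
$$\langle e^{-I\sigma+Y}\rangle=\frac{\sinh(I/2)}{I/2}+\langle(e^{-I\sigma}-1)Y\rangle+\langle e^{-I\sigma}(e^Y-1-Y)\rangle .$$
Since $|I|\le.33$ and $\Gamma\le.1$, this yields
$$\log\langle e^\ell\rangle_J=\langle\ell\rangle_J+\frac{I^2}{24}\pm\Big(\frac{|I|\Gamma}{150}+\frac{\Gamma^2}{250}+\frac{|I|^4}{2000}\Big).$$

For $J=[0,1]$, (4.4) bounds the error by $7\cdot10^{-5}$ for $\varphi$ and by $25.5\cdot10^{-5}$ for $\psi$. For $J=J_i$, including the cost of replacing $I$ by $I_i$, the bounds are $3\cdot10^{-5}$ and $4.5\cdot10^{-5}$. The sums are the stated values of $\kappa$. □

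### 5.3. The scalar equations

*Proof of Theorem 4.2(b).* By Lemma 5.1, each entry of $\mathcal E$ equals an explicit function of the scalars, up to a known error.

Each of these functions has modulus less than $5\cdot10^{-5}$ at the center. Their derivatives there, rounded to three decimals, are the coefficients of $\mathcal L$. For example, the coefficient of $S$ in (L3) is $.9137+.0433+.0007$, where the three terms come from $\log h_3$, $\langle\ell_\circ\rangle_{J_3}$ and $I_3^2/24$. The value at the center and the rounding together contribute less than $10^{-4}$ to each entry of $e$.

It remains to bound the terms of order at least two. They are of two kinds.

*Logarithms.* Apart from exactly linear terms, we meet the logarithms of
$$r+p,\quad 1+kr\hat r,\quad 1+k,\quad 2-s,\quad 2-t,\quad 2-w,\quad 1-s,\quad 1-t,\quad 1-w .$$
Up to affine terms, each has the form $\log(1-\gamma+\gamma e^{\tau})$, where $\tau$ is linear in the coordinates, $|\tau|\le.08$ and $|(1-2\gamma)\tau|\le.07$. Taylor's formula gives
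$$\log(1-\gamma+\gamma e^{\tau})=\gamma\tau\pm.52\,|\gamma(1-\gamma)|\,|\tau|^2 .$$
For (L7) and (L8) this is the only nonlinear term. Including the value at the center and the rounding, their errors are at most $1.5\cdot10^{-4}$ and $3\cdot10^{-4}$, as required.

*Polynomials.* The product of $N$ with the displacement of $J_i$ contributes at most $|N|\delta_i$ to $L_i$ and at most $2|N|\delta_i$ to $I_i$. The endpoints differ from their linearizations by at most the following amounts.

| $p^2$ | $k^2r^2$, $k^2\hat r^2$ | $(1-s)^2$ | $(1-t)^2$ | $p^2(1-w)^2$ |
|---|---|---|---|---|
| .00012 | .00034 | .00022 | .00014 | .00028 |

The remaining terms are these differences multiplied by values of $n_0$, squared displacements multiplied by $n_0'/2$, and the nonlinear part of $(I_i^2-\bar n^2)/24$. In each $I_i$ or $L_i$ that occurs, they total less than $.4\cdot10^{-4}$ when $n=u$ and less than $10^{-4}$ when $n=v$.

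The contributions are collected below, in units of $10^{-4}$.

| | L1 | L2 | L3 | L4 | L5 | L6 | L9 | L10 |
|---|---|---|---|---|---|---|---|---|
| Lemma 5.1 | 7.9 | 12.0 | 17.7 | 24.9 | 10.0 | 8.2 | 40.4 | 29.1 |
| center and rounding | 1 | 1 | 1 | 1 | 1 | 1 | 1 | 1 |
| logarithms | 1.0 | 0 | 1.0 | 0 | .5 | .6 | 2.3 | 2.4 |
| polynomials | 1.3 | .9 | 2.3 | 1.7 | .9 | 2.3 | 5.0 | 7.9 |
| tolerance | 12 | 14 | 22 | 28 | 13 | 13 | 49 | 41 |

In each column, the sum of the four contributions is at most the tolerance. □

### 5.4. The linear system

*Proof of Theorem 4.2(c).* Hats now denote the shift $j\mapsto j+1$. First suppose that $\sup_j\|X_j\|\le1$ and that (L1)–(L10) hold at all times, with the stated tolerances. We show that $\sup_j\|X_j\|\le.99$.

From (L1), (L7) and (L2) we get
$$\begin{aligned}
P&=.242R+.134K-.082U\pm.0006,\\
A&=.527R+.084K-.051U\pm.0006,\\
S&=1.524R+2.081K+.413U\pm.002.
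\end{aligned}\tag{5.4}$$
Subtracting (L1) from (L6) gives one expression for $W$. Combining (L4), (L5) and (L7) gives another:
$$\begin{aligned}
.885W&=.007R+.657K+.172U+\hat M\pm.0026,\\
W&=.285R+1.872K+1.922\hat R+.969M-.405U+.432V\pm.0045.
\end{aligned}\tag{5.5}$$
Insert (5.4) in (L3), eliminate $W$ from (5.5), and use (L8) in both results. We obtain
$$1.092K+.558R-.429\hat R+.396U-.377V=.084\hat K-.051\hat U\pm.0051, \tag{5.6}$$
$$1.084K+.329R+1.687\hat R-.530U+.382V=.098(\hat K+\hat{\hat R})\pm.0072. \tag{5.7}$$

Solve $(5.7)-(5.6)$ for $\hat R$, and solve $.8\,(5.6)+.2\,(5.7)$ for $K$. Keep the terms in $R,U,V$ and bound the other variables by their radii. This gives the first two rows of the table below. Each later row follows by substituting earlier rows into the indicated equation, with $\hat M$ bounded by its radius in the row for $W$.

| | $R$ | $U$ | $V$ | $\pm$ | from | bound |
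|---|---|---|---|---|---|---|
| $\hat R$ | .108 | .438 | −.359 | .0077 | (5.6), (5.7) | .0246 |
| $K$ | −.470 | −.193 | .207 | .0085 | (5.6), (5.7) | .0275 |
| $P$ | .179 | −.108 | .028 | .0018 | (5.4) | .0085 |
| $A$ | .488 | −.067 | .017 | .0014 | (5.4) | .0150 |
| $S$ | .546 | .011 | .431 | .0198 | (5.4) | .0427 |
| $M$ | .063 | .024 | −.015 | .0020 | (L8) | .0043 |
| $W$ | −.341 | .051 | .154 | .0144 | (5.5), first line | .0270 |
| $T$ | −.670 | .461 | .170 | .0172 | (L5), (L7) | .0445 |
| $\hat U$ | .060 | .058 | −.246 | .0071 | (L9) | .0147 |
| $\hat V$ | −.155 | −.304 | .104 | .0097 | (L10) | .0204 |

The last column uses $|R|\le.025$, $|U|\le.015$ and $|V|\le.021$. Each of its entries is less than $.99$ times the corresponding radius, which proves the claim.

Now let $(X_j)$ be any bounded solution with small right-hand sides. If its norm exceeded $1$, dividing by the norm would give such a solution of norm exactly $1$, contrary to the claim. Hence its norm is at most $1$, and therefore at most $.99$.

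Applying this to all multiples of a bounded solution of the homogeneous system shows that such a solution vanishes. In particular, the $10\times10$ matrix $X\mapsto\mathcal L(X,\mu X)$ is invertible whenever $|\mu|=1$. Its inverse is rational in $\mu$, so it has an absolutely convergent Laurent series on the unit circle. Substituting the shift for $\mu$ in this series gives the inverse of the system on bounded sequences. □

*Remark* 5.2. As a check that is not used in the proof, $\det\mathcal L(\cdot\,,\mu\,\cdot)$ has roots near $12.1$ and $23.4$. The unstable eigenvalues computed in [10] are approximately $12.112$ and $23.365$.
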